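\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Fnc}{\mathsf{Fnc}}
\newcommand{\BD}{\mathsf{ZB}}
\newcommand{\MI}{\mathsf{MI}}
\newcommand{\Cyc}{\mathsf{Z}}
\newcommand{\Bdy}{\mathsf{B}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ex}[defn]{Example}

\title{Stability of Persistence Diagrams Over Lattices,\\ One Bar at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of McCleary and Patel that persistence diagrams over finite metric lattices are stable in the edit distance.
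A birth-death function is an integer combination of bars, and an edit acts on it by a substitution that takes each bar to a bar.
The proof applies to the corrected definitions in their erratum and shows that both stages of their pipeline are $1$-Lipschitz.
We also show that the one order-theoretic fact it uses is necessary for edits to push diagrams forward.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The persistence diagram of a filtered simplicial complex records when cycles appear and when they are filled in.
For one parameter, it is defined by inclusion-exclusion and is stable in the bottleneck distance \cite{CEH}.
Patel \cite{Patel} recognized this definition as a M\"obius inversion, and Kim and M\'emoli \cite{KM} carried it to more general posets.
McCleary and Patel \cite{MP} then treated filtrations of a complex $K$ over finite metric lattices by means of two functors,
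$$\Fil(K) \xrightarrow{\ \BD_i\ } \Mon \xrightarrow{\ \MI\ } \Fnc .$$
The first forms the birth-death function and the second inverts it.
Their main theorem \cite[Theorem 8.4]{MP} is that this process does not increase the edit distance.
The distance first defined on $\Fnc$ turned out to be degenerate, and an erratum \cite{Err} replaces it with a larger one.
We prove the theorem for the larger distance.

The central step is to show that an edit of a filtration pushes its diagram forward.
In \cite[Proposition 6.6]{MP}, this is done by induction over a lattice of intervals.
The simplest earlier argument we know is due to G\"ulen and McCleary \cite[Theorem 3.3]{GM}, who identify the step as a form of Rota's Galois connection theorem \cite{Rota}.
They sum the proposed pushforward over a principal down-set, merge the resulting double sum, and reindex it by an adjunction.
Later work relies on their theorem or a variant of it \cite{MoP, GMW, GMP}.

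\paragraph{Contributions}
We replace this calculation with an inspection of one bar.
Let $u_{[x,y]}$ be the birth-death function of a single cycle born at $x$ and dying at $y$.
These functions form a basis, and a persistence diagram is a list of coordinates in that basis.
An edit along a lattice function $\alpha$ is a substitution of variables, so it is linear, and it acts on the basis by
$$u_{[x,y]} \longmapsto u_{[\alpha(x),\alpha(y)]} .$$
This is already the pushforward formula, with no induction and no sum over a down-set to verify.
We also need only one of the two inequalities between distortions in \cite[Proposition 3.4]{MP}, and we get it directly, including for infinite distances.
No result is quoted in the proof.

The saving over \cite{MP} is substantial, while the saving over \cite{GM} is one calculation and not a new mechanism.
Both their argument and ours rest on the equivalence (\ref{eq:key}) below.
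They fix its variable in the target and sum over the source, whereas we fix its variable in the source.
Proposition \ref{prop:converse} shows that the pushforward formula implies this equivalence, so this shared ingredient cannot be weakened.
The ideas we combine also have precedents.
Reading a M\"obius inversion as a signed sum of bars is familiar for rank invariants \cite{BOO, CKM}.
The rule for bars is a numerical form of the fact that pullback along a right adjoint preserves projective modules, which Asashiba and Patel \cite{AP} use to prove a different stability theorem.

\paragraph{Outline}
The definitions needed to state the theorem are in \S\ref{sec:prelim}.
The proof is in \S\ref{sec:stability}.
In \S\ref{sec:posets}, which the proof does not use, we establish the converse just mentioned.

\section{Preliminaries}
\label{sec:prelim}

We recall the definitions of \cite{MP} as amended in \cite{Err}.
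Fix a finite simplicial complex $K$, a coefficient field, and a dimension $i$.

\subsection{Metric Lattices}

A \emph{bounded lattice function} $\alpha : P \to Q$ between finite lattices is a function that preserves joins, meets, the bottom $\bot$, and the top $\top$.
For $a \in Q$, let $a^\star$ be the join of all $x \in P$ with $\alpha(x) \leq a$.
Since $\alpha$ preserves joins, $a^\star$ is the greatest such $x$.
Since $\alpha$ is monotone,
\begin{equation}
\label{eq:key}
x \leq a^\star \iff \alpha(x) \leq a .
\end{equation}

Write $\bar P$ for the lattice of intervals $[a,b]$, with $a \leq b$ in $P$, under the coordinatewise order~$\preceq$.
Let $\bar\alpha[a,b] := [\alpha(a),\alpha(b)]$.
For $J = [a,b] \in \bar Q$, we have $a^\star \leq b^\star$, and the greatest interval $I$ with $\bar\alpha(I) \preceq J$ is $J^\star := [a^\star,b^\star]$.

A \emph{finite metric lattice} is a finite lattice $P$ with a metric $d_P$ that may take the value $\infty$.
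The erratum also asks that $d_P(a,b)$ and $d_P(b,c)$ be at most $d_P(a,c)$ whenever $a \leq b \leq c$.
Everything below holds with or without this condition.
The \emph{distortion} of $\alpha$ is
$$\|\alpha\| := \max_{a,b \in P} \big| d_P(a,b) - d_Q(\alpha(a),\alpha(b)) \big| ,$$
where $|\infty - \infty| := 0$.
The distortion $\|\bar\alpha\|$ is defined in the same way from the metrics
$d_{\bar P}([a,b],[c,d]) := \max\{d_P(a,c), d_P(b,d)\}$ and $d_{\bar Q}$.

\subsection{Persistence Diagrams}

A \emph{filtration} over $P$ is an increasing family $F$ of subcomplexes $F(a) \subseteq K$, for $a \in P$, with $F(\top) = K$.
Let $\Cyc_i$ and $\Bdy_i$ denote the spaces of $i$-cycles and $i$-boundaries.

\begin{defn}
The \textbf{birth-death function} $f = \BD_i F : \bar P \to \Z$ is
$$f[a,b] :=
\begin{cases}
\dim\big(\Cyc_i F(a) \cap \Bdy_i F(b)\big) & \text{if } b \neq \top, \\
\dim \Cyc_i F(a) & \text{if } b = \top .
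\end{cases}$$
It is monotone because the subspace being measured grows with $a$ and with $b$.
\end{defn}

For $I \in \bar P$, the \emph{bar} $u_I : \bar P \to \Z$ is given by $u_I(J) = 1$ if $I \preceq J$, and $u_I(J) = 0$ otherwise.
If we list the intervals in an order extending $\preceq$, the matrix $\big(u_I(J)\big)$ is triangular with ones on its diagonal.
Hence the bars are a basis of the abelian group of functions $\bar P \to \Z$.

\begin{defn}
The \textbf{M\"obius inversion} $\sigma = \MI(f)$ of a function $f : \bar P \to \Z$ is its list of coordinates in this basis:
\begin{equation}
\label{eq:bars}
f = \sum_{I \in \bar P} \sigma(I)\, u_I .
\end{equation}
The $i$-th \textbf{persistence diagram} of $F$ is $\MI(\BD_i F)$.
\end{defn}

Evaluated at $J$, Equation (\ref{eq:bars}) reads $f(J) = \sum_{I \preceq J} \sigma(I)$, which is the definition in \cite{MP}.

\subsection{Edit Distance}

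\begin{defn}
\label{defn:categories}
In each of the following categories, objects are taken over all finite metric lattices.
A morphism from an object over $P$ to an object over $Q$ is given by a bounded lattice function $\alpha : P \to Q$ satisfying the stated condition.
\begin{itemize}
\item The objects of $\Fil(K)$ are filtrations.
A morphism $F \to G$ satisfies $G(a) = F(a^\star)$ for all $a \in Q$.
Its cost is $\|\alpha\|$.
\item The objects of $\Mon$ are monotone functions $\bar P \to \Z$.
A morphism $f \to g$ satisfies $g(J) = f(J^\star)$ for all $J \in \bar Q$.
Its cost is $\|\bar\alpha\|$.
\item The objects of $\Fnc$ are M\"obius inversions of monotone functions.
A morphism $\sigma \to \tau$ satisfies $\tau(J) = \sum_{\bar\alpha(I) = J} \sigma(I)$ for all $J \in \bar Q$; that is, $\tau$ is the \emph{pushforward} of $\sigma$.
Its cost is $\|\bar\alpha\|$.
\end{itemize}
\end{defn}

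\begin{defn}
A \textbf{path} in one of these categories is a finite zigzag of morphisms, and its length is the sum of their costs.
The \textbf{edit distance} between two objects is the infimum of the lengths of the paths joining them, or $\infty$ if there is no path.
\end{defn}

\section{Stability}
\label{sec:stability}

We follow one morphism through the pipeline and then apply the result along a path.

\begin{lem}
\label{lem:edit}
Let $\alpha : P \to Q$ be a bounded lattice function between finite metric lattices.
\begin{enumerate}
\item[(a)] If $\alpha$ gives a morphism $F \to G$ in $\Fil(K)$, it gives one $\BD_i F \to \BD_i G$ in $\Mon$.
\item[(b)] If $\alpha$ gives a morphism $f \to g$ in $\Mon$, it gives one $\MI(f) \to \MI(g)$ in $\Fnc$.
\item[(c)] $\|\bar\alpha\| \leq \|\alpha\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Taking $x = \top$ in (\ref{eq:key}) shows that $b^\star = \top$ exactly when $b = \top$.
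So $\BD_i G[a,b]$ and $\BD_i F[a^\star,b^\star]$ are the same formula applied to the same subcomplexes.

(b) By (\ref{eq:key}) at each endpoint, $u_I(J^\star) = u_{\bar\alpha(I)}(J)$.
Substituting $J^\star$ into Equation (\ref{eq:bars}) therefore gives
$$g = \sum_{I \in \bar P} \sigma(I)\, u_{\bar\alpha(I)} .$$
The coefficient of $u_J$ on the right is $\sum_{\bar\alpha(I) = J} \sigma(I)$, and by definition it is $\MI(g)(J)$.

(c) A distance in $\bar P$ is the larger of two distances in $P$.
Applying $\alpha$ changes each of the two by at most $\|\alpha\|$, so it changes their maximum by at most $\|\alpha\|$.
Infinite distances cause no exception, since they stay infinite when $\|\alpha\| < \infty$.
\end{proof}

\begin{ex}
Here is a smaller version of the running example in \cite{MP}.
Let $K$ be a point, $i = 0$, and $P = \{\bot, p, q, \top\}$ with $p$ and $q$ incomparable.
Let $F(\bot)$ be empty and $F(x) = K$ otherwise.
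Then
$$\BD_0 F = u_{[p,\top]} + u_{[q,\top]} - u_{[\top,\top]} .$$
Let $\alpha : P \to \{0 < 1\}$ send $\bot, p$ to $0$ and $q, \top$ to $1$.
Applying $\alpha$ to every endpoint gives $u_{[0,1]} + u_{[1,1]} - u_{[1,1]} = u_{[0,1]}$.
This is the birth-death function of the edited filtration, in which the point is present from the start.
\end{ex}

\begin{thm}[Stability]
\label{thm:main}
For all objects $F, G$ of $\Fil(K)$ and all objects $f, g$ of $\Mon$,
$$d_{\Mon}(\BD_i F, \BD_i G) \leq d_{\Fil(K)}(F,G)
\qquad \text{and} \qquad
d_{\Fnc}\big(\MI(f), \MI(g)\big) \leq d_{\Mon}(f,g).$$
In particular, the $i$-th persistence diagrams $\sigma$ and $\tau$ of $F$ and $G$ satisfy
$$d_{\Fnc}(\sigma,\tau) \leq d_{\Fil(K)}(F,G).$$
\end{thm}

\begin{proof}
Apply $\BD_i$ to the objects of a path in $\Fil(K)$, or $\MI$ to the objects of a path in $\Mon$, and keep the lattice functions.
By Lemma \ref{lem:edit}, the result is a path in the next category, and it is no longer.
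Now take the infimum over paths.
\end{proof}

\begin{rmk}
Since $\BD_i$ and $\MI$ leave the lattice function of a morphism unchanged, they respect identities and composition and so are functors.
The original category $\Fnc$ of \cite{MP} allows all integral functions and does not impose the pushforward condition on intervals $[a,a]$.
It contains every path considered here, so Theorem \ref{thm:main} holds for that version too.
\end{rmk}

\section{Filtrations Over Posets}
\label{sec:posets}

We now show that (\ref{eq:key}) is exactly what is needed for diagrams to push forward.
Filtrations, bars, and persistence diagrams make sense over any finite poset with a bottom and a top.
Let $\alpha : P \to Q$ be a monotone function between two such posets that preserves the bottom and the top.
For a filtration $F$ over $P$, define a filtration over $Q$ by
$$\alpha_! F(a) := \bigcup_{\alpha(x) \leq a} F(x).$$
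For a bounded lattice function, this is the edited filtration $a \mapsto F(a^\star)$.
The implication from (i) to (ii) below is due to G\"ulen and McCleary \cite{GM}; see also \cite[Theorem 2.9]{MoP}.

\begin{prop}
\label{prop:converse}
The following are equivalent.
\begin{enumerate}
\item[(i)] For each $a \in Q$, there is an $a^\star \in P$ satisfying (\ref{eq:key}) for all $x \in P$.
\item[(ii)] For every $K$, every $i$, and every filtration $F$ of $K$ over $P$, the $i$-th persistence diagram of $\alpha_! F$ is the pushforward of that of $F$.
\end{enumerate}
\end{prop}

\begin{proof}
If (i) holds, then $\alpha_! F(a) = F(a^\star)$.
Parts (a) and (b) of Lemma \ref{lem:edit} use only (\ref{eq:key}) and $\alpha(\top) = \top$, so (ii) follows.

Suppose (i) fails at $a$.
The down-set $D := \{x \in P : \alpha(x) \leq a\}$ contains $\bot$ and has no greatest element, so it has distinct maximal elements $p$ and $q$.
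Let $K$ be a point and $i = 0$.
Let $F(x) = K$ if $x \geq p$ or $x \geq q$, and let $F(x)$ be empty otherwise.
Consider the down-set
$$E := \{[x,y] \in \bar P : x \in D\} = \{I \in \bar P : \bar\alpha(I) \preceq [a,\top]\}.$$
No element of $D$ lies above both $p$ and $q$, so $\BD_0 F$ agrees with $u_{[p,\top]} + u_{[q,\top]}$ on $E$.
By triangularity, the values of a function on a down-set determine its M\"obius inversion there.
Hence the diagram of $F$ has total value $2$ on $E$.
If (ii) held, the diagram of $\alpha_! F$ would have total value $2$ on the intervals $J \preceq [a,\top]$.
But that total is $\dim \Cyc_0\big(\alpha_! F(a)\big) \leq 1$.
\end{proof}

\end{document}
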